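\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fp}{fp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
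\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bth}{{\bm{\theta}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\rng}[1]{[\![1,#1]\!]}
\newcommand{\wt}[1]{\langle #1\rangle_{\cB}}

\title[Special values by reduction to one linear form]{Special values of generalized multiple Hurwitz zeta functions by reduction to one linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta functions, special values, Barnes zeta functions}
\subjclass[2020]{Primary 11M32, Secondary 11M41}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of Rutard's formulas for the directional values and derivative values at nonpositive integers of multiple zeta functions of generalized Hurwitz type. The zeta function is written as an average of zeta functions with a single linear form. Its poles then come from a one-dimensional Mellin integral, and a Taylor polynomial suffices to find them. The rest of the derivative is linear in the direction, so it can be read off on the coordinate axes, where the series is of Barnes type. We also recover $\zeta'_{\mathfrak{so}(5)}(0)$ and $\zeta'_{\mathfrak{g}_2}(0)$.
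\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $r,m\geq 1$, let $\bx\in\mathbb{R}_{>0}^r$, and let $\bc=(c_{q,p})$ be an $m\times r$ complex matrix whose entries have positive real part. Put $X:=\bx+\ZZ_{\geq0}^r$ and $l_q(\bxi):=\sum_{p=1}^r c_{q,p}\xi_p$. The multiple zeta function of generalized Hurwitz type attached to these data is
\begin{equation}\label{eq:def}
\zeta(\bc,\bx,\bs):=\sum_{\bxi\in X}\ \prod_{p=1}^r \xi_p^{-s_p}\prod_{q=1}^m l_q(\bxi)^{-s_{r+q}}.
\end{equation}
This family contains zeta functions of Mordell--Tornheim type ($m=1$), those of Shintani type ($s_1=\dots=s_r=0$), and the zeta functions of the root systems $A_2$, $B_2$ and $G_2$.

Tuples of nonpositive integers are in general points of indeterminacy of \eqref{eq:def}. Komori \cite{Kom10} showed that limits along generic lines exist there, and expressed them through generalized Bernoulli numbers. Derivatives were studied by Shintani \cite{Shi77}, who related them to Barnes' multiple gamma functions, and in the Mordell--Tornheim case by Borwein and Dilcher \cite{BD18} and by Onodera \cite{Ono21}. Rutard \cite{Rut23} then found explicit formulas for the value and the first derivative of \eqref{eq:def} at every such tuple and along every generic direction. These two formulas are our subject.

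More recently, Au \cite{Au24} treated the Witten zeta functions of ranks two and three by Mellin inversion. Au and Onodera \cite{AO26} expressed values and derivatives of a wide class of Mellin integrals by residues and finite parts, and evaluated all Witten zeta functions and their derivatives at the origin. Those results concern functions of one variable, which correspond to the diagonal direction. For the general formulas we know of no earlier proof other than Rutard's.

\subsection{Notation}
We put $\NN:=\{1,2,\dots\}$, $\rng{n}:=\{1,\dots,n\}$ and $H_\sigma:=\{s\in\CC;\Re s>\sigma\}$. Powers and logarithms are principal. A function is called holomorphic on a subset of $\CC^d$ if it is holomorphic on a neighbourhood of it. The sum of the entries of a tuple $\bk$ is $|\bk|$, and $\binom{|\bk|}{\bk}$ is the multinomial coefficient. The rows and columns of a matrix $\bu$ are $\bu_{q\bullet}$ and $\bu_{\bullet p}$. Further, $h_n$ is the $n$-th harmonic number ($h_0=0$), $\gamma$ is Euler's constant, and $\zeta(s,x)$ is the Hurwitz zeta function.

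The letter $\cA$ always stands for a subset of $\rng{r}$, with complement $\cB$ of cardinality $\beta$. Unless a range is given, $a$ runs over $\cA$, $b$ over $\cB$, $p$ over $\rng r$, and $j,\ell,q$ over $\rng m$. For $\bs\in\CC^{r+m}$ we set
\[
\wt{\bs}:=\sum_b s_b+\sum_q s_{r+q}.
\]

\begin{definition}
For $\bM\in\ZZ_{\geq0}^r$ write $\bxi^{\bM}:=\prod_p\xi_p^{M_p}$. The \emph{generalized Barnes zeta function} $\zeta_B(s,\bM,\bx|\bc_{j\bullet})$ is the continuation in $s$ of $\sum_{\bxi\in X}\bxi^{\bM}l_j(\bxi)^{-s}$. It is the case $m=1$, $\bs=(-\bM,s)$ of \eqref{eq:def}.
\end{definition}

\begin{definition}
Let $f$ be meromorphic on $[0,1]$ with no pole other than $0$. The \emph{finite part} $\fp\int_0^1f(y)\dd y$ is the constant term in the expansion of $\int_\delta^1 f(y)\dd y$ in $\ln\delta$ and powers of $\delta$. It is linear in $f$, and it is the ordinary integral if $f$ is regular at $0$. For $f=y^{i-1}$ with $i\in\ZZ$, it is $1/i$ if $i\neq0$, and $0$ if $i=0$.
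\end{definition}

\subsection{Main results}
Fix $\bN\in\ZZ_{\geq0}^{r+m}$. We call $\bth\in\CC^{r+m}$ \emph{admissible} if $\wt{\bth}\neq0$ for every $\cB\subsetneq\rng r$. We abbreviate the last $m$ coordinates of $\bs$, $\bN$ and $\bth$ as
\[
t_q:=s_{r+q},\qquad n_q:=N_{r+q},\qquad \tau_q:=\theta_{r+q}.
\]
Let $\cK$ be the finite set of pairs $(\cA,\bk)$ with $\bk\in\ZZ_{\geq0}^{\cA}$ and $|\bk|=\beta+\wt{\bN}$. This equation forces $\cA\neq\emptyset$. Put
\[
P_{\cA,\bk}(\bs):=\prod_a\frac{\zeta(s_a-k_a,x_a)}{k_a!},\qquad
\omega_{j,\cA}:=\frac{\tau_j}{\wt{\bth}}\prod_b(-1)^{N_b+1}N_b!.
\]
The derivative of $P_{\cA,\bk}$ at $-\bN$ along $\bth$ is
\[
\partial_{\bth}P_{\cA,\bk}(-\bN)=\sum_a\theta_a\frac{\zeta'(-N_a-k_a,x_a)}{k_a!}\prod_{a'\in\cA\setminus\{a\}}\frac{\zeta(-N_{a'}-k_{a'},x_{a'})}{k_{a'}!}.
\]
The coefficients $C^0$ and $C^1$ below are the finite sums of Definition \ref{def:C}.

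\begin{maintheorem}[Rutard]\label{th:A}
The series \eqref{eq:def} extends meromorphically to $\CC^{r+m}$. For admissible $\bth$, the function $Z_{\bth}(z):=\zeta(\bc,\bx,-\bN+z\bth)$ is regular at $z=0$, and
\[
Z_{\bth}(0)=\sum_{j}\sum_{(\cA,\bk)\in\cK}\omega_{j,\cA}\,C^0_{j,\cA,\bk}\,P_{\cA,\bk}(-\bN).
\]
\end{maintheorem}

\begin{maintheorem}[Rutard]\label{th:B}
Expand $\prod_p\xi_p^{N_p}\prod_{q\neq j}l_q(\bxi)^{n_q}=\sum_{\bM}d_{j,\bM}\,\bxi^{\bM}$. For admissible $\bth$,
\begin{align*}
Z_{\bth}'(0)={}&\sum_j\tau_j\sum_{\bM}d_{j,\bM}\Big(\zeta_B'(-n_j,\bM,\bx|\bc_{j\bullet})-(\gamma-h_{n_j})\,\zeta_B(-n_j,\bM,\bx|\bc_{j\bullet})\Big)\\
&+\sum_j\sum_{(\cA,\bk)\in\cK}\omega_{j,\cA}\Big(C^1_{j,\cA,\bk}\,P_{\cA,\bk}(-\bN)+C^0_{j,\cA,\bk}\,\partial_{\bth}P_{\cA,\bk}(-\bN)\Big),
\end{align*}
where, for $n\in\ZZ_{\geq0}$,
\begin{multline}\label{eq:barnes}
\zeta_B(-n,\bM,\bx|\bc_{j\bullet})\\
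=n!\sum_{\cA\neq\emptyset}\prod_b\frac{M_b!}{(-c_{j,b})^{M_b+1}}\sum_{|\bk|=n+\sum_b(M_b+1)}\ \prod_a\frac{c_{j,a}^{k_a}\,\zeta(-M_a-k_a,x_a)}{k_a!}.
\end{multline}
\end{maintheorem}

\begin{definition}\label{def:C}
Fix $j$ and $(\cA,\bk)\in\cK$. For $S\subseteq\rng m$, let $I_S$ be the finite set of pairs of matrices $\bu=(u_{q,b})_{q\notin S,\,b\in\cB}$ and $\bv=(v_{q,a})_{q\in\rng m,\,a\in\cA}$ with entries in $\ZZ_{\geq0}$ such that
\[
|\bv_{\bullet a}|=k_a\quad(a\in\cA),\qquad |\bu_{q\bullet}|+|\bv_{q\bullet}|=n_q\quad(q\notin S).
\]
For such a pair put $\nu_b:=N_b+|\bu_{\bullet b}|$ and
\[
D(\bu,\bv):=\prod_a\bigg(\binom{k_a}{\bv_{\bullet a}}\prod_q c_{q,a}^{v_{q,a}}\bigg)\prod_b\bigg(\binom{-N_b-1}{|\bu_{\bullet b}|}\binom{|\bu_{\bullet b}|}{\bu_{\bullet b}}\prod_{q\notin S}c_{q,b}^{u_{q,b}}\bigg).
\]
When $S=\{j,\ell\}$ with $\ell\neq j$, put also
\begin{equation}\label{eq:W}
W_{j,\ell}(\bu,\bv):=\fp\int_0^1y^{|\bv_{\ell\bullet}|-n_\ell-1}\prod_b(c_{j,b}+c_{\ell,b}\,y)^{-\nu_b-1}\dd y;
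\end{equation}
its closed form is given in \S\ref{sec:annex}. With $\bn!:=\prod_q n_q!$, we define
\begin{align*}
C^0_{j,\cA,\bk}:={}&\bn!\sum_{I_{\{j\}}}\frac{D(\bu,\bv)}{\prod_bc_{j,b}^{\nu_b+1}},\\
C^1_{j,\cA,\bk}:={}&\bn!\sum_{I_{\{j\}}}\frac{D(\bu,\bv)}{\prod_bc_{j,b}^{\nu_b+1}}\bigg(\sum_b\theta_b(\gamma-h_{\nu_b}+\ln c_{j,b})+\sum_q\tau_q(\gamma-h_{n_q})\bigg)\\
&+\bn!\sum_{\ell\neq j}\tau_\ell\sum_{I_{\{j,\ell\}}}D(\bu,\bv)\,W_{j,\ell}(\bu,\bv).
\end{align*}
\end{definition}

Theorems \ref{th:A} and \ref{th:B} are the first two main theorems of \cite[\S1.3]{Rut23}, with the same coefficients. To obtain the expression printed there for the derivative, insert \eqref{eq:barnes} and write out $d_{j,\bM}$ by the multinomial theorem. Rutard also assumes $\wt\bth\neq0$ for $\cB=\rng r$, which we do not need. His other two main results are applications to Witten zeta functions. We rederive the values and derivatives at the origin, but we do not revisit his table at negative integers or his use of a Meinardus-type theorem.

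\subsection{Paper's layout}
The proof in \cite{Rut23} cuts an $m$-fold Euler integral at a small parameter. The inner part is expanded in an infinite series. Each term of that series is continued by a second cut and a second infinite series, and uniform bounds are proved in order to sum them. The outer part consists of series of incomplete gamma functions, which are matched against a separate expansion of the Barnes function. Both parameters are finally removed by a linear independence argument. Two observations replace all of these steps.

In \S\ref{sec:cont}, before expanding anything, we write \eqref{eq:def} as an average of series with $m=1$. Averaging preserves holomorphy, so we only need the polar part of a one-dimensional Mellin integral. A Taylor polynomial provides it, and no series remains whose convergence must be proved.

In \S\ref{sec:values}, we use the fact that the holomorphic remainder contributes $\sum_j\kappa_j\tau_j$ to $Z'_{\bth}(0)$, with constants $\kappa_j$ that do not depend on $\bth$. We therefore never need a formula for the remainder. The $\kappa_j$ are determined by the coordinate directions, along which \eqref{eq:def} is visibly a finite sum of Barnes series.

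In \S\ref{sec:C} we identify $C^0$ and $C^1$, which completes the proof. The application is in \S\ref{sec:app}, and \S\ref{sec:annex} evaluates \eqref{eq:W}.

The individual tools are known. Erd\'elyi's formula is used for the same purpose in \cite{BD18,Ono21,Rut23}. Dividing the orthant according to the largest coordinate is Shintani's device \cite{Shi76}. Rutard applies it to each term of his series, and our integrals $\cJ_j^{\bt}R_{\cA,\bk}$ are his $f_{j,\cA,\bk}$ up to gamma factors. The averaging is a form of Feynman's parametrization, which Aros, Bugini, D\'iaz and Z\'u\~niga \cite[\S2]{ABDZ23} used to rederive Shintani's formula for two linear forms at $s=0$. Comparison with Barnes functions goes back to \cite{Shi77}, and finite parts play a role similar to ours in \cite[\S3]{AO26}.

\section{Meromorphic continuation of \texorpdfstring{$\zeta(\bc,\bx,\bs)$}{zeta}}\label{sec:cont}

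The convex open sets
\[
\Omega_K:=\{\bs\in\CC^{r+m};\ \Re\wt{\bs}>\beta-K\text{ for all }\cB\subseteq\rng r\}\qquad(K\in\ZZ_{\geq0})
\]
contain $H_1^{r+m}$ and exhaust $\CC^{r+m}$. The series \eqref{eq:def} converges absolutely and locally uniformly on $\Omega_0$. Indeed, on $\Omega_0$ we can write $\Re|\bt|=\sum_pe_p$ with $e_p>\max(0,1-\Re s_p)$. Since $l_q(\bxi)$ lies in $H_0$ and has modulus comparable to $\xi_1+\dots+\xi_r$, the general term is $O(\prod_p\xi_p^{-\Re s_p-e_p})$.

We need two classical lemmas in one variable, and we include their proofs.

\subsection{Erd\'elyi's formula}
For $x>0$, the series
\[
\Phi_x(s,w):=\sum_{n\geq0}(n+x)^{-s}\ee^{-(n+x)w}
\]
is holomorphic on $\CC\times H_0$. Let $\cU:=H_0\cup\{|w|<2\pi\}$, a star-shaped domain. The next lemma is a form of \cite[\S1.11]{Erd53}. The use of Poisson summation follows \cite{KR01}.

\begin{lemma}\label{lem:E}
There is a holomorphic function $E_x$ on $\CC\times\cU$ such that, for $s\notin\NN$, $w\in H_0$ and $k\geq0$,
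\begin{gather*}
\Phi_x(s,w)=\Gamma(1-s)\big(w^{s-1}+E_x(s,w)\big),\\
\Gamma(1-s)\,\partial_w^kE_x(s,0)=(-1)^k\zeta(s-k,x).
\end{gather*}
\end{lemma}

\begin{proof}
Put $E_x:=\Phi_x/\Gamma(1-s)-w^{s-1}$ on $\CC\times H_0$. Termwise differentiation gives
\begin{equation}\label{eq:rec}
\partial_wE_x(s,w)=(s-1)E_x(s-1,w).
\end{equation}
Let $\Re s<0$. The function equal to $\xi^{-s}\ee^{-w\xi}$ for $\xi>0$ and to $0$ for $\xi\leq0$ is continuous and decays exponentially. Its Fourier transform $\Gamma(1-s)(w+2\pi\ii n)^{s-1}$ is absolutely summable over $n\in\ZZ$. Poisson summation over $x+\ZZ$ therefore gives
\[
E_x(s,w)=\sum_{n\neq0}\ee^{2\pi\ii nx}(w+2\pi\ii n)^{s-1}-\frac1{\Gamma(1-s)}\sum_{-x<n<0}(n+x)^{-s}\ee^{-(n+x)w}.
\]
The right side is holomorphic for $\Re s<0$ and $w\in\cU$. Integrating \eqref{eq:rec} from $1$ to $w$ carries this extension from $\Re s<\sigma$ to $\Re s<\sigma+1$, and hence to all $s$. If $\Re s>1$ and $s\notin\NN$, letting $w\to0^+$ gives $\Gamma(1-s)E_x(s,0)=\zeta(s,x)$. This persists on $\CC\setminus\NN$ by analytic continuation, and \eqref{eq:rec} gives the higher derivatives.
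\end{proof}

\subsection{A parameter-dependent integral}
For $n\in\ZZ_{\geq0}$ put
\begin{equation}\label{eq:g}
\begin{split}
g_n(\varepsilon):=\frac1{\varepsilon\,\Gamma(\varepsilon-n)}&=\frac{(\varepsilon-1)\cdots(\varepsilon-n)}{\Gamma(1+\varepsilon)}\\
&=(-1)^nn!\,\big(1+(\gamma-h_n)\varepsilon+O(\varepsilon^2)\big).
\end{split}
\end{equation}
The second lemma is Hadamard's regularization (see \cite[Ch.~I, \S3]{GS64}).

\begin{lemma}\label{lem:J}
Let $\cV\subseteq\CC^d$ be any set of parameters. Let $\varphi$ be holomorphic on $[0,1]\times\cV$, with Taylor coefficients $\varphi_k$ at $0$ in its first variable $y$.
\begin{enumerate}
\item[i)] For $K\geq0$, the difference $\int_0^1y^{t-1}\varphi\dd y-\sum_{k<K}\varphi_k/(t+k)$ extends holomorphically from $H_0\times\cV$ to $H_{-K}\times\cV$.
\item[ii)] The function $J^t\varphi:=\Gamma(t)^{-1}\int_0^1y^{t-1}\varphi\dd y$ extends holomorphically to $\CC\times\cV$, and for $n\in\ZZ_{\geq0}$,
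\[
J^{-n+\varepsilon}\varphi=g_n(\varepsilon)\Big(\varphi_n+\varepsilon\fp\int_0^1y^{-n-1}\varphi\dd y+O(\varepsilon^2)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $[0,1]$ is compact, we may take $\cV$ open. Write $\varphi=\sum_{k<K}\varphi_ky^k+y^K\psi$ with $\psi$ holomorphic on $[0,1]\times\cV$. The difference in i) is $\int_0^1y^{t+K-1}\psi\dd y$, which proves i). The zeros of $1/\Gamma$ cancel the poles at $t=-k$, so $J^t\varphi$ is holomorphic. Taking $K=n+1$, we see that $\Gamma(t)J^t\varphi$ has residue $\varphi_n$ at $t=-n$. Its constant term there is $\sum_{k<n}\varphi_k/(k-n)+\int_0^1\psi\dd y$, which is the finite part.
\end{proof}

Let $F_j:=\{\by\in[0,1]^m;y_j=1\}$. For $\varphi$ holomorphic on $F_j\times\cV$, set
\[
\cJ_j^{\bt}\varphi:=\int_{F_j}\varphi\,\prod_{q\neq j}\frac{y_q^{t_q-1}\dd y_q}{\Gamma(t_q)}\qquad(\bt\in H_0^m).
\]
For $m=1$ this is evaluation at $y_1=1$. In general it amounts to applying $J^{t_q}$ in the variable $y_q$ for each $q\neq j$. By Lemma \ref{lem:J}, $\cJ_j^{\bt}\varphi$ thus extends holomorphically to $\CC^m\times\cV$. By Fubini's theorem and analytic continuation, the $J^{t_q}$ may be applied in any order.

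\subsection{Reduction to one linear form}
Put $\lambda_p(\by):=\sum_qc_{q,p}y_q$, so that $\sum_qy_ql_q(\bxi)=\sum_p\lambda_p(\by)\xi_p$. The open set $Y:=\{\by\in\CC^m;\ \Re\lambda_p(\by)>0\text{ for all }p\}$ contains every $F_j$. For $\bs\in H_1^{r+m}$ and $\by\in Y$, let
\begin{equation}\label{eq:Lambda}
\Lambda(\bs,\by):=\int_0^\infty\rho^{|\bt|-1}\prod_p\Phi_{x_p}\big(s_p,\rho\lambda_p(\by)\big)\dd\rho.
\end{equation}
This is $\Gamma(|\bt|)$ times the series \eqref{eq:def} for the single form $\sum_qy_ql_q$, taken with the exponent $|\bt|$.

\begin{proposition}\label{prop:avg}
For $\bs\in H_1^{r+m}$ we have $\displaystyle\zeta(\bc,\bx,\bs)=\sum_j\frac{\cJ_j^{\bt}\Lambda}{\Gamma(t_j)}$.
\end{proposition}

\begin{proof}
Euler's integral for each $l_q(\bxi)^{-t_q}$ gives
\[
\zeta(\bc,\bx,\bs)=\int_{\mathbb{R}_{>0}^m}\prod_p\Phi_{x_p}\big(s_p,\lambda_p(\by)\big)\prod_q\frac{y_q^{t_q-1}\dd y_q}{\Gamma(t_q)}.
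\]
Fubini's theorem applies because taking absolute values replaces $\bs$ and $\bc$ by their real parts, up to a constant factor. Up to a null set, the orthant is the disjoint union of the cones $\mathbb{R}_{>0}F_j$. Parametrize the $j$-th cone by $\rho\by$ with $\rho>0$ and $\by\in F_j$. The Jacobian is $\rho^{m-1}$, and the identity follows.
\end{proof}

Now set
\[
R_{\cA,\bk}(\bs,\by):=\prod_a\lambda_a(\by)^{k_a}\prod_b\Gamma(1-s_b)\lambda_b(\by)^{s_b-1}.
\]

\begin{theorem}\label{th:cont}
For each $K\geq0$ there are holomorphic functions $G_{j,K}$ on $\Omega_K$ such that
\begin{multline}\label{eq:cont}
\zeta(\bc,\bx,\bs)=\sum_j\frac1{\Gamma(t_j)}\bigg(\sum_{\cA}\sum_{|\bk|<K}\frac{(-1)^{|\bk|}P_{\cA,\bk}(\bs)\,\cJ_j^{\bt}R_{\cA,\bk}}{\wt\bs-\beta+|\bk|}\\
+G_{j,K}(\bs)\prod_p\Gamma(1-s_p)\bigg).
\end{multline}
Hence $\zeta(\bc,\bx,\bs)$ is meromorphic on $\CC^{r+m}$. Its poles are at most simple, and lie along the hyperplanes $s_p\in\NN$ and $\wt\bs\in\ZZ_{\leq\beta}$.
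\end{theorem}

\begin{proof}
If $\rho\geq1$ and $\Re w\geq\delta>0$, then $|\Phi_x(s,\rho w)|\leq\ee^{-(\rho-1)x\delta}\,\Phi_x(\Re s,\delta)$. So the part $\rho\geq1$ of \eqref{eq:Lambda} is holomorphic on $\CC^{r+m}\times Y$. For $\bs\in H_1^{r+m}$ with all $s_p\notin\NN$, Lemma \ref{lem:E} turns the part $\rho\leq1$ into
\[
\prod_p\Gamma(1-s_p)\sum_{\cA}\prod_b\lambda_b(\by)^{s_b-1}\int_0^1\rho^{\wt\bs-\beta-1}\prod_aE_{x_a}\big(s_a,\rho\lambda_a(\by)\big)\dd\rho.
\]
The product over $a$ is holomorphic on $[0,1]\times\CC^{r+m}\times Y$, because $\rho\lambda_a(\by)\in\cU$. Its Taylor coefficients in $\rho$ are given by Lemma \ref{lem:E}. Lemma \ref{lem:J}~i) now yields
\[
\Lambda(\bs,\by)=\sum_{\cA}\sum_{|\bk|<K}\frac{(-1)^{|\bk|}P_{\cA,\bk}(\bs)R_{\cA,\bk}(\bs,\by)}{\wt\bs-\beta+|\bk|}+\Lambda_K(\bs,\by)\prod_p\Gamma(1-s_p),
\]
with $\Lambda_K$ holomorphic on $\Omega_K\times Y$. Insert this in Proposition \ref{prop:avg} and put $G_{j,K}:=\cJ_j^{\bt}\Lambda_K$.
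\end{proof}

\subsection{Regularity of \texorpdfstring{$Z_{\bth}$ at $z=0$}{Z at z=0}}
For $(\cA,\bk)\in\cK$, the function
\begin{equation}\label{eq:Cz}
C_{j,\cA,\bk}(z):=\frac{(-1)^{|\bn|}g_{n_j}(z\tau_j)}{\prod_bN_b!}\,\Big(\cJ_j^{\bt}R_{\cA,\bk}\Big)\Big|_{\bs=-\bN+z\bth}
\end{equation}
is holomorphic near $z=0$.

\begin{corollary}\label{cor:local}
There are constants $\kappa_1,\dots,\kappa_m$, independent of $\bth$, such that for every admissible $\bth$ the function $Z_{\bth}$ is regular at $0$ and
\begin{equation}\label{eq:master}
Z_{\bth}(z)=\sum_j\sum_{(\cA,\bk)\in\cK}\omega_{j,\cA}\,C_{j,\cA,\bk}(z)\,P_{\cA,\bk}(-\bN+z\bth)+z\sum_j\kappa_j\tau_j+O(z^2).
\end{equation}
\end{corollary}

\begin{proof}
Take $K>r+|\bN|$, so that $-\bN\in\Omega_K$ and every pair in $\cK$ occurs in \eqref{eq:cont}. The denominator $\wt\bs-\beta+|\bk|$ vanishes at $-\bN$ exactly when $(\cA,\bk)\in\cK$. All the other terms in the $j$-th bracket add up to a function $G_j(\bs)$ holomorphic near $-\bN$.

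On the line $\bs=-\bN+z\bth$ we have $1/\Gamma(t_j)=z\tau_jg_{n_j}(z\tau_j)$. Hence $G_j$ contributes $z\kappa_j\tau_j+O(z^2)$, with $\kappa_j:=g_{n_j}(0)G_j(-\bN)$. For $(\cA,\bk)\in\cK$ the denominator is $z\wt\bth$, so $z$ cancels. Since $(-1)^{|\bk|}=(-1)^{|\bn|}\prod_b(-1)^{N_b+1}$, these terms give the double sum.
\end{proof}

\section{Computation of \texorpdfstring{$Z_{\bth}(0)$ and $Z'_{\bth}(0)$}{Z(0) and Z'(0)}}\label{sec:values}

The following identification is a direct calculation, which we carry out in \S\ref{sec:C}.

\begin{proposition}\label{prop:C}
We have $C_{j,\cA,\bk}(z)=C^0_{j,\cA,\bk}+C^1_{j,\cA,\bk}\,z+O(z^2)$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:A}}
The continuation is Theorem \ref{th:cont}, and the regularity is Corollary \ref{cor:local}. For the value, set $z=0$ in \eqref{eq:master} and use Proposition \ref{prop:C}. \qed

\subsection{Proof of Theorem \ref{th:B}}
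By \eqref{eq:master} and Proposition \ref{prop:C}, $Z'_{\bth}(0)$ equals $\sum_j\kappa_j\tau_j$ plus the second line of the asserted formula.

To find $\kappa_j$, apply this with $\bth$ the $(r+j)$-th basis vector, and write $Z_j$ for $Z_{\bth}$. This direction is admissible, since $\wt\bth=1$ for all $\cB$. For it we have $\omega_{\ell,\cA}=0$ when $\ell\neq j$, as well as $\partial_{\bth}P_{\cA,\bk}=0$ and $C^1_{j,\cA,\bk}=(\gamma-h_{n_j})C^0_{j,\cA,\bk}$. By Theorem \ref{th:A}, the second line is then $(\gamma-h_{n_j})Z_j(0)$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_j=Z_j'(0)-(\gamma-h_{n_j})Z_j(0).
\end{equation}
For large $\Re z$ the point $-\bN+z\bth$ lies in $\Omega_0$, so \eqref{eq:def} itself gives
\[
Z_j(z)=\sum_{\bM}d_{j,\bM}\,\zeta_B(z-n_j,\bM,\bx|\bc_{j\bullet}).
\]
Both sides are meromorphic on $\CC$ by Theorem \ref{th:cont}, so they agree near $0$. Substituting in \eqref{eq:kappa} gives the first line of the formula.

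Finally, \eqref{eq:barnes} is Theorem \ref{th:A} for the single form $l_j$, the point $(-\bM,-n)$ and the direction $(0,\dots,0,1)$. In that case $C^0=n!\prod_ac_{j,a}^{k_a}\prod_bc_{j,b}^{-M_b-1}$. \qed

\begin{remark}\label{rem:gamma}
The terms with $\gamma$ in $C^1_{j,\cA,\bk}$ add up to $\gamma\wt\bth C^0_{j,\cA,\bk}$. They contribute $\gamma\sum_j\tau_jZ_j(0)$ to $Z'_{\bth}(0)$, which cancels against \eqref{eq:kappa}. One may thus replace $\gamma$ by $0$ in Theorem \ref{th:B} and Definition \ref{def:C} simultaneously.
\end{remark}

\section{Computation of \texorpdfstring{$C^0$ and $C^1$}{C0 and C1}}\label{sec:C}

\begin{proof}[Proof of Proposition \ref{prop:C}]
Put $f_z(\by):=R_{\cA,\bk}(-\bN+z\bth,\by)/\prod_bN_b!$. Let $S$ be $\{j\}$ or $\{j,\ell\}$. Set $y_j=1$, and denote by $[f_z]_S$ the coefficient of $\prod_{q\notin S}y_q^{n_q}$ in the Taylor expansion of $f_z$ at $0$ in the variables $y_q$, $q\notin S$.

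The function $\cJ_j^{-\bn+\bm\varepsilon}f_z/\prod_{q\neq j}g_{n_q}(\varepsilon_q)$ is holomorphic in $(z,\bm\varepsilon)$ near the origin, and does not depend on $\varepsilon_j$. By Lemma \ref{lem:J}~ii), $J^{-n}/g_n(0)$ extracts the $n$-th Taylor coefficient. So on the $z$-axis our function is $[f_z]_{\{j\}}$, and on the $\varepsilon_\ell$-axis it is $J^{-n_\ell+\varepsilon_\ell}[f_0]_{\{j,\ell\}}/g_{n_\ell}(\varepsilon_\ell)$. These restrictions determine its first-order expansion. Taking $\bm\varepsilon=z\bm\tau$ and using Lemma \ref{lem:J}~ii) again, we get
\begin{multline}\label{eq:jet}
C_{j,\cA,\bk}(z)=(-1)^{|\bn|}\prod_qg_{n_q}(z\tau_q)\\
\times\bigg([f_z]_{\{j\}}+z\sum_{\ell\neq j}\tau_\ell\fp\int_0^1y_\ell^{-n_\ell-1}[f_0]_{\{j,\ell\}}\dd y_\ell\bigg)+O(z^2).
\end{multline}
By \eqref{eq:g}, the factor on the first line is $\bn!\big(1+z\sum_q\tau_q(\gamma-h_{n_q})+O(z^2)\big)$.

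It remains to write down $[f_z]_S$. Put $\lambda_{b,S}:=\sum_{q\in S}c_{q,b}y_q$. Taylor's formula gives
\[
\Gamma(\mu)\lambda_b^{-\mu}=\sum_{\bu_{\bullet b}}\Gamma(\mu+|\bu_{\bullet b}|)\,\lambda_{b,S}^{-\mu-|\bu_{\bullet b}|}\prod_{q\notin S}\frac{(-c_{q,b}y_q)^{u_{q,b}}}{u_{q,b}!}.
\]
Use this with $\mu=1+N_b-z\theta_b$, and expand each $\lambda_a^{k_a}$ by the multinomial theorem, with exponents $\bv_{\bullet a}$. The required monomial arises exactly from the pairs $(\bu,\bv)\in I_S$. Since
\[
\frac{(-1)^{|\bu_{\bullet b}|}\,\nu_b!}{N_b!\prod_{q\notin S}u_{q,b}!}=\binom{-N_b-1}{|\bu_{\bullet b}|}\binom{|\bu_{\bullet b}|}{\bu_{\bullet b}},
\]
we obtain
\[
[f_z]_S=\sum_{I_S}D(\bu,\bv)\prod_{q\in S}y_q^{|\bv_{q\bullet}|}\prod_b\frac{\Gamma(1+\nu_b-z\theta_b)}{\nu_b!}\,\lambda_{b,S}^{-\nu_b-1+z\theta_b}.
\]
For $S=\{j\}$ we have $\lambda_{b,S}=c_{j,b}$. As $(\Gamma'/\Gamma)(1+\nu)=h_\nu-\gamma$, the factor indexed by $b$ is
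\[
c_{j,b}^{-\nu_b-1}\big(1+z\theta_b(\gamma-h_{\nu_b}+\ln c_{j,b})+O(z^2)\big).
\]
For $S=\{j,\ell\}$ we have $\lambda_{b,S}=c_{j,b}+c_{\ell,b}y_\ell$, so the finite part in \eqref{eq:jet} equals $\sum_{I_S}D(\bu,\bv)W_{j,\ell}(\bu,\bv)$. The coefficients of $1$ and $z$ in \eqref{eq:jet} are thus those of Definition \ref{def:C}.
\end{proof}

\section{Application: Two Witten zeta functions at the origin}\label{sec:app}

Take $r=2$, $\bx=(1,1)$, $\bN=\mathbf 0$ and $\bth=(1,\dots,1)$, and write $Z:=Z_{\bth}$. By Weyl's dimension formula, $\zeta_{\mathfrak{so}(5)}(z)=6^zZ(z)$ when $\bc$ has rows $(1,1),(1,2)$, and $\zeta_{\mathfrak g_2}(z)=120^zZ(z)$ when $\bc$ has rows $(1,1),(1,2),(1,3),(2,3)$. We drop $\gamma$, as Remark \ref{rem:gamma} allows.

The set $\cK$ has three elements. For $\cA=\{1,2\}$ and $\bk=\mathbf0$ we have $\omega_{j,\cA}=1/m$, $C^0=1$ and $C^1=0$. For $\cA=\{a\}$, $\cB=\{b\}$ and $k_a=1$, put $\eta_j:=c_{j,a}/c_{j,b}$. Then $\omega_{j,\cA}=-1/(m+1)$ and
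\[
C^0_{j,\cA,\bk}=\eta_j,\qquad C^1_{j,\cA,\bk}=\eta_j\ln c_{j,b}+\sum_{\ell\neq j}(\eta_\ell-\eta_j)\ln\frac{c_{j,b}+c_{\ell,b}}{c_{j,b}}.
\]
Hence $\sum_jC^1_{j,\cA,\bk}=\sum_j\big((m+1)\eta_j-\sum_\ell\eta_\ell\big)\ln c_{j,b}$, which vanishes for both matrices and both choices of $a$. Theorems \ref{th:A} and \ref{th:B} therefore read
\[
Z(z)=\zeta(z)^2-\sigma\,\zeta(z-1)+zL'(0)+O(z^2),\qquad L(s):=\sum_j\zeta_B(s,\mathbf0,\bx|\bc_{j\bullet}).
\]
Here $\zeta$ is the Riemann zeta function, and $\sigma:=\frac1{m+1}\sum_j\big(\frac{c_{j,1}}{c_{j,2}}+\frac{c_{j,2}}{c_{j,1}}\big)$ equals $\frac32$ for $\mathfrak{so}(5)$ and $2$ for $\mathfrak g_2$.

Each row of $\bc$ has coprime entries, so the number of $\bxi\in\NN^2$ with $l_j(\bxi)=n$ grows by one when $n\geq1$ grows by $c_{j,1}c_{j,2}$. Thus $L$ is determined by its first six Dirichlet coefficients. These are $0,1,3,4,6,7$ for $\mathfrak{so}(5)$ and $0,1,3,5,8,8$ for $\mathfrak g_2$, so that $L(s)$ equals, respectively,
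\[
\tfrac32\zeta(s-1)-\tfrac12(3+2^{-s})\zeta(s),\qquad 2\zeta(s-1)-(2+2^{-s}+3^{-s})\zeta(s).
\]
The terms in $\zeta'(-1)$ cancel. With $\zeta(0)=-\frac12$, $\zeta(-1)=-\frac1{12}$ and $\zeta'(0)=-\frac12\ln2\pi$, we recover the values found in \cite{Rut23}:
\begin{align*}
\zeta_{\mathfrak{so}(5)}(0)&=\tfrac38,&\zeta'_{\mathfrak{so}(5)}(0)&=\tfrac38\ln6+\tfrac32\ln2\pi-\tfrac14\ln2,\\
\zeta_{\mathfrak g_2}(0)&=\tfrac5{12},&\zeta'_{\mathfrak g_2}(0)&=\tfrac5{12}\ln120+\tfrac52\ln2\pi-\tfrac12\ln6.
\end{align*}

\section{Annex}\label{sec:annex}

Decompose the integrand of \eqref{eq:W} into finitely many partial fractions over $\mathbb{Q}(\bc)$,
\[
\sum_{i\in\ZZ}U_i\,y^{i-1}+\sum_b\sum_{i\geq1}\frac{V_{b,i}}{(c_{j,b}+c_{\ell,b}\,y)^i}.
\]
If some of the linear factors are proportional, any such decomposition will do. Taking finite parts term by term gives
\begin{multline*}
W_{j,\ell}(\bu,\bv)=\sum_{i\neq0}\frac{U_i}{i}+\sum_b\frac{V_{b,1}}{c_{\ell,b}}\ln\Big(1+\frac{c_{\ell,b}}{c_{j,b}}\Big)\\
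+\sum_b\sum_{i\geq2}\frac{V_{b,i}}{(i-1)c_{\ell,b}}\Big(c_{j,b}^{1-i}-(c_{j,b}+c_{\ell,b})^{1-i}\Big).
\end{multline*}
This is the constant $W_{\cB,j,\ell,(\nu_b)_b,n'}(\bc)$ of \cite[\S7]{Rut23}, with $n'=n_\ell-|\bv_{\ell\bullet}|$. Two misprints there should be kept in mind when comparing. The factor $y^{n'-1}$ in the partial fraction decomposition must be read as $y^{-n'-1}$, as in the last lemma of that paper. Also, the factors $1/c_{\ell,b_p}$ belong inside the sums over $p$.

\begin{thebibliography}{ABDZ23}

\bibitem[ABDZ23]{ABDZ23}
R.~Aros, F.~Bugini, D.~E. D\'iaz and B.~Z\'u\~niga, \emph{Multiplicative anomaly matches Casimir energy for GJMS operators on spheres}, arXiv:2309.04471.

\bibitem[Au24]{Au24}
K.~C. Au, \emph{On single-variable Witten zeta functions of rank two and three}, arXiv:2412.17196.

\bibitem[AO26]{AO26}
K.~C. Au and K.~Onodera, \emph{Combinatorics of hyperplane arrangements and Witten zeta function at the origin}, arXiv:2609.20740.

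\bibitem[BD18]{BD18}
J.~M. Borwein and K.~Dilcher, \emph{Derivatives and fast evaluation of the Tornheim zeta function}, Ramanujan J. \textbf{45} (2018), 413--432.

\bibitem[Erd53]{Erd53}
A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger and F.~G. Tricomi, \emph{Higher Transcendental Functions}, Vol.~I, McGraw-Hill, 1953.

\bibitem[GS64]{GS64}
I.~M. Gel'fand and G.~E. Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press, 1964.

\bibitem[KR01]{KR01}
M.~Knopp and S.~Robins, \emph{Easy proofs of Riemann's functional equation for $\zeta(s)$ and of Lipschitz summation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1915--1922.

\bibitem[Kom10]{Kom10}
Y.~Komori, \emph{An integral representation of multiple Hurwitz--Lerch zeta functions and generalized multiple Bernoulli numbers}, Q. J. Math. \textbf{61} (2010), 437--496.

\bibitem[Ono21]{Ono21}
K.~Onodera, \emph{On multiple Hurwitz zeta function of Mordell--Tornheim type}, Int. J. Number Theory \textbf{17} (2021).

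\bibitem[Rut23]{Rut23}
S.~Rutard, \emph{Values and derivative values at nonpositive integers of generalized multiple Hurwitz zeta functions}, arXiv:2312.04725. Section numbers refer to the revised version.

\bibitem[Shi76]{Shi76}
T.~Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.

\bibitem[Shi77]{Shi77}
T.~Shintani, \emph{On values at $s=1$ of certain $L$ functions of totally real algebraic number fields}, in: Algebraic Number Theory (Kyoto, 1976), Japan Soc. Promotion Sci., 1977, 201--212.

\end{thebibliography}

\end{document}
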